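\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bq}{\mathbf q}
\newcommand{\bw}{\mathbf w}

\begin{document}
\begin{center}
{\Large Coupled Ablowitz-Ladik lattices:\\[2mm] which branched dispersion relations are integrable?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For dispersion curves with distinct primitive components, we show that a finite range lattice of nonlinear Schr\"odinger type with a higher symmetry and two-soliton solutions exists if and only if every component has genus zero. For each such curve the lattice is given explicitly, with its Lax pair, conservation laws and multisoliton solutions. For all the other curves, among them that of the dimerized chain, no choice of the nonlinearity gives these two properties.
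\end{abstract}

\section{Introduction}
The Ablowitz-Ladik (AL) equation \cite{AL} is the basic integrable model among discrete nonlinear Schr\"odinger equations. Many physical lattices, such as ladders or polymers with alternating bonds \cite{SSH,RM}, have several sites in the unit cell, so their dispersion relation has several branches. An integrable model with this feature was proposed by Babalic and Carstea \cite{BC}:
\begin{equation}\label{BC}
i\dot q_\mu(n)=(1+|q_\mu(n)|^2)\big(q_{\mu+1}(n+1)+q_{\mu-1}(n-1)\big),\qquad \mu\in\mathbb Z/N\mathbb Z .
\end{equation}
Its branches are $\omega=\epsilon z+(\epsilon z)^{-1}$ with $\epsilon^N=1$. Lax pairs and solitons were found in \cite{BC}, and the study was continued in \cite{B,Yu}. However, (\ref{BC}) splits into $N$ independent AL chains along the diagonals $\mu-n=\mathrm{const}$, as pointed out in \cite{VV1}. Truly coupled integrable lattices have been obtained from particular ans\"atze for the Lax pair, see for instance \cite{V,VV2}. We know of no result that says which dispersion relations can occur.

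In this paper we answer this question under a mild assumption on the dispersion curve. The only condition is that its components have genus zero. The branches of (\ref{BC}) are the simplest case, in which each component is the graph of a Laurent polynomial. We allow any number of sheets and any range of interaction.

The construction uses known tools: Lax matrices that degenerate at special points and the dressing method \cite{FT}, and rational functions with prescribed poles \cite{ORF}. Our contribution there is an explicit local lattice for every admissible curve. The converse is the main novelty. An obstruction to Lax pairs on curves of positive genus is known \cite{ZM,K}, but we assume no Lax pair, bilinear form or Hamiltonian structure. We analyse resonances in the spirit of Zakharov and Schulman \cite{ZS}, using their link with web geometry found by Balk and Ferapontov \cite{BF}. We then apply Abel's theorem to the transmission coefficient of a soliton.

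Section 2 states the result and discusses two-component systems. Section 3 contains the construction and Section 4 the converse.

\section{Coupled lattices with branched dispersion}
We consider all systems
\begin{equation}\label{sys}
i\dot\bq_n=\mathcal F(\bq_{n-r},\dots,\bq_{n+r})=\sum_{k=-r}^rH_k\bq_{n+k}+O(|\bq|^3),\qquad \bq_n\in\mathbb C^N,
\end{equation}
where $\mathcal F$ is real analytic near zero, $\mathcal F(e^{i\theta}\bq)=e^{i\theta}\mathcal F(\bq)$ and $H_{-k}=H_k^\dagger$. A bar denotes complex conjugation. The waves $z^ne^{-i\omega t}$ obey the dispersion relation
$$P(z,\omega)=\det(\omega-H(z))=0,\qquad H(z)=\sum_kH_kz^k .$$
Factor $P$ into irreducible polynomials $P_\Gamma\in\mathbb C[z^{\pm1}][\omega]$, monic in $\omega$. We assume throughout that the factors are \emph{distinct} and \emph{primitive}. The latter means that $P_\Gamma(cz,\omega)\equiv P_\Gamma(z,\omega)$ only for $c=1$; in particular there are no flat bands. System (\ref{BC}) satisfies both assumptions.

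By a component $\Gamma$ we mean the compact Riemann surface of $P_\Gamma=0$. It carries the meromorphic functions $z,\omega$ and a meromorphic eigenvector $\psi$, with $H(z)\psi=\omega\psi$. Since $\omega$ is real when $|z|=1$, the map $(z,\omega)\mapsto(1/\bar z,\bar\omega)$ defines an involution $p\mapsto p^*$ of each $\Gamma$. Its fixed points are the points with $|z|=1$.

We say that (\ref{sys}) is \emph{integrable on} $\Gamma$ if it has the following two properties.

\medskip\noindent
{\bf (I) One higher symmetry.} The flow commutes with another flow of the form (\ref{sys}). The linear part $K(z)$ of the second flow then satisfies $K\psi=\nu\psi$, and we require that $1,\omega,\nu$ be linearly independent on $\Gamma$.

\medskip\noindent
{\bf (II) Two-soliton solutions.} For all distinct $p_1,p_2$ in some nonempty open subset of $\Gamma$ there are solutions with components $G_\mu/F_\mu$, where $G_\mu,F_\mu$ are polynomials of bounded degree in
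$$X_j=\alpha_jz(p_j)^ne^{-i\omega(p_j)t}\quad\mbox{and}\quad \bar X_j,\qquad j=1,2,$$
and the $\alpha_j\in\mathbb C$ are arbitrary. Under $X_j\to e^{i\theta}X_j$, $F_\mu$ is invariant and $G_\mu$ is multiplied by $e^{i\theta}$. The lowest terms are $F_\mu=1+\cdots$ and $G_\mu=\psi_\mu(p_1)X_1+\psi_\mu(p_2)X_2+\cdots$. At $X_2=0$ the $F_\mu$ do not depend on $p_2$, and $G_\mu/F_\mu\to0$ as $|X_1|\to\infty$.

\medskip
This is the usual shape of two-soliton solutions in Hirota's method \cite{H}, with no restriction to a particular degree. The equation is required to hold only where the fields entering it are small.

\begin{theorem}
(a) If a system (\ref{sys}) is integrable on $\Gamma$, then $\Gamma$ has genus zero.

(b) If all components of $P$ have genus zero, there is a system (\ref{sys}) with dispersion polynomial $P$ which is integrable on every component. Its right-hand side is rational. It has a Lax pair, infinitely many commuting flows and local conservation laws, and solutions with any number of solitons.
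\end{theorem}

\subsection{The case $N=2$}
Here the condition is that the discriminant $(\mathrm{tr}\,H)^2-4\det H$ has odd order at no more than two points of the Riemann sphere.

For the chain with hoppings $t_1,t_2>0$ and staggered potential $\pm\delta$ \cite{SSH,RM},
$$\omega^2=\delta^2+t_1^2+t_2^2+t_1t_2(z+z^{-1}).$$
The genus is one unless $\delta=0$ and $t_1=t_2$. So once the gap is open, no nonlinearity of the form (\ref{sys}) gives both (I) and (II).

A positive example, with a parameter $0<a<1$, is
\begin{align}
i\dot u_n&=(1+|u_n|^2)\big[\,h(v_{n-1},u_{n-1})+h(v_n,u_{n+1})\,\big],\nonumber\\
i\dot v_n&=\frac{1+|v_n|^2}{1+a^2|v_n|^2}\big[(u_n+av_n)(1-av_n\bar u_{n+1})+(u_{n+1}+av_n)(1-av_n\bar u_n)\big],\label{ex}\\
h(v,u)&=\frac{(1-a^2)v-a(1+|v|^2)u}{1+a^2|v|^2}.\nonumber
\end{align}
It has the form (\ref{sys}) for $\bq_n=(u_n,\sqrt{1-a^2}\,v_n)$. It is the case $a_0=0$, $a_1=a$ of (\ref{lat}) below, with dispersion curve
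$$z=\lambda\frac{\lambda-a}{1-a\lambda},\qquad \omega=\Omega(\lambda)=\lambda+\lambda^{-1}.$$
The discriminant is $y\,(a^2y+4-4a^2)$, where $y=z+2+z^{-1}$. Thus $\omega(z)$ has two branch points different from $0,\infty$. For independent homogeneous scalar chains, $\omega$ is a Laurent polynomial in a root of $z$, so (\ref{ex}) cannot be split in the way (\ref{BC}) can.

\medskip\noindent
{\bf Remark:} Primitivity cannot be dropped from (a). Replacing the shift by its square in (\ref{ex}) interleaves two copies of the system and preserves (I) and (II). The new curve $z^2=\lambda(\lambda-a)/(1-a\lambda)$ has genus one.

\section{General case: Lax pairs and soliton solutions}
We prove (b). By taking direct sums we may assume that $P$ is irreducible. Choose a coordinate $\lambda$ on $\Gamma$ in which the involution is $\lambda\mapsto1/\bar\lambda$. Then $|z|=1$ exactly on the unit circle. After a M\"obius transformation preserving the circle, $z$ is a Blaschke product:
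$$z=b_0b_1\cdots b_{N-1},\qquad b_m=\frac{\lambda-a_m}{1-\bar a_m\lambda},\qquad |a_m|<1,\quad a_0=0 .$$
The $a_m$ may coincide. We extend them by $a_{m+N}=a_m$ and call their set $\mathcal A$. The function $\omega=\Omega(\lambda)$ is rational and real on the circle. It has poles only at the points $a$ and $1/\bar a$ with $a\in\mathcal A$, because $P$ is monic.

\subsection{The equations}
We number the sites by $m=Nn+\mu$ and put $r_m=1+|q_m|^2$, $s_m=1+|a_mq_m|^2$. The spectral matrix is
\begin{equation}\label{L}
L_m=\frac{1}{\sqrt{r_ms_m}\,(1-\bar a_m\lambda)}
\begin{pmatrix}\lambda s_m-a_mr_m&(1-|a_m|^2)q_m\\ -(1-|a_m|^2)\lambda\bar q_m&s_m-\bar a_m\lambda r_m\end{pmatrix}.
\end{equation}
Direct computation gives the following properties:
\begin{itemize}
\item[(L1)] $L_m$ is holomorphic in the closed disc, unitary on the circle, and $\det L_m=b_m$;
\item[(L2)] the last row of $L_m(0)$ is $(0,c)$ with $c>0$;
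\item[(L3)] $L_m(a_m)$ has rank one and $(1,-q_m)L_m(a_m)=0$.
\end{itemize}
They determine $L_m$. Indeed, if a rational $L'$ has the same properties, then $L_m^{-1}L'$ is holomorphic in the disc, unitary on the circle and has determinant one. By reflection it is constant, and by (L2) it is the identity.

At each $a\in\mathcal A$ we define formal power series $f_m,g_m$ in $\lambda-a$ by
\begin{equation}\label{ric}
L_m\binom{f_m}{1}=d_m\binom{f_{m+1}}{1},\qquad (g_{m+1},1)L_m=d_m'\,(g_m,1),
\end{equation}
where $d_m,d_m'$ are scalars. We ask that the coefficients of $f_m,g_m$ be rational functions of finitely many fields, regular at zero field.

Such series exist and are unique. The maps $f_m\mapsto f_{m+1}$ and $g_{m+1}\mapsto g_m$ are fractional linear. Their denominators are invertible series, since $L_m=\mathrm{diag}(b_m,1)$ at zero field. They multiply the difference of two series by $b_m$ times an invertible series, and $b_m$ vanishes at $a$ at least once in each period. So each coefficient is fixed after finitely many iterations, whatever the starting value. Both series vanish at zero field.

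For a collection $h$ of series, one at each point of $\mathcal A$, put
$$\langle h\rangle=\sum_{a\in\mathcal A}\mathop{\rm Res}_{\lambda=a}\ h\,\Omega\,\frac{d\lambda}{\lambda}.$$
The number $\langle1\rangle$ is real, being the mean of $\Omega$ over the circle. Our lattice is
\begin{equation}\label{lat}
i\dot q=\langle1\rangle q+\left\langle\frac{(f-q)(\lambda+aqg)}{(\lambda-a)(1+fg)}\right\rangle-\overline{\left\langle\frac{(1+\bar qf)(g-\bar a\lambda\bar q)}{(1-\bar a\lambda)(1+fg)}\right\rangle},
\end{equation}
with $q=q_m$, $a=a_m$, $f=f_{m+1}$, $g=g_{m+1}$. The right-hand side is rational, has finite range and commutes with the shift by $N$. It is phase invariant, because $q\to e^{i\theta}q$ multiplies $f$ by $e^{i\theta}$ and $g$ by $e^{-i\theta}$.

\medskip\noindent
{\bf Remark:} For $N=1$ and $\Omega=\lambda+\lambda^{-1}$ we have $f=q_m+\lambda r_mq_{m-1}+\cdots$ and $g=-\lambda\bar q_{m+1}+\cdots$. Then (\ref{lat}) is the AL equation, from which (\ref{BC}) follows by the periodic reduction of \cite{BC}.

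\subsection{Lax pair, symmetries and conservation laws}
For rational matrices write $M^\dagger(\lambda)=\overline{M(1/\bar\lambda)}^{\,T}$. Let $\mathfrak b$ be the real Lie algebra of traceless upper triangular matrices with real diagonal. Reflection and Liouville's theorem give:

\begin{lemma}\label{rig}
A traceless rational matrix $C=-C^\dagger$ with no poles in the closed disc and with $C(0)\in\mathfrak b$ is zero.
\end{lemma}

By (\ref{ric}), the series
$$\sigma_m=1-\frac{2}{1+f_mg_m}\binom{f_m}{1}(g_m,1)$$
satisfy $\sigma_{m+1}L_m=L_m\sigma_m$. Let $M_m$ be the sum of the principal parts of $\frac i2\Omega\sigma_m$ at the points of $\mathcal A$. Omitting the index $m$, put
$$V=-M+M^\dagger+C,\qquad C=-\frac i2\begin{pmatrix}\mathrm{Re}\langle\sigma_{11}\rangle&\overline{\langle\sigma_{21}\rangle}\\ \langle\sigma_{21}\rangle&-\mathrm{Re}\langle\sigma_{11}\rangle\end{pmatrix},\qquad U=V+\frac i2\Omega\sigma .$$
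At $a\in\mathcal A$ the series $U$ is regular, and the residue theorem gives
\begin{equation}\label{Ua}
U(a)=\frac i2\left\langle\frac{\lambda\sigma}{\lambda-a}\right\rangle-\frac i2\left\langle\frac{\bar a\lambda\sigma}{1-\bar a\lambda}\right\rangle^{\dagger}+C .
\end{equation}
In particular $U(0)\in\mathfrak b$. By Lemma \ref{rig}, $V$ is the only traceless matrix $V=-V^\dagger$, with no poles in the closed disc outside $\mathcal A$, for which $U$ has these two properties.

\begin{lemma}
Equation (\ref{lat}) is equivalent to $\dot L_m=V_{m+1}L_m-L_mV_m$.
\end{lemma}
\begin{proof}
With the abbreviations of (\ref{lat}) and $\sigma=\sigma_{m+1}$, formula (\ref{Ua}) gives
\begin{align*}
(1,-q)U_{m+1}(a)\binom q1={}&\frac i2\left\langle\frac{(\lambda+a)q\sigma_{11}+\lambda\sigma_{12}-aq^2\sigma_{21}}{\lambda-a}\right\rangle\\
&-\frac i2\overline{\left\langle\frac{(1+\bar a\lambda)\bar q\sigma_{11}+\sigma_{21}-\bar a\lambda\bar q^2\sigma_{12}}{1-\bar a\lambda}\right\rangle}.
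\end{align*}
Multiplied by $1+fg$, the two numerators are
$$2(q-f)(\lambda+aqg)-(\lambda-a)q(1+fg),\qquad 2(1+\bar qf)(\bar a\lambda\bar q-g)+(1-\bar a\lambda)\bar q(1+fg).$$
So (\ref{lat}) says that $\dot q=(1,-q)U_{m+1}(a)(q,1)^T$. Now
$$\Delta=\dot L_m-V_{m+1}L_m+L_mV_m=\dot L_m-U_{m+1}L_m+L_mU_m$$
has no poles in the closed disc. By (L3) and its time derivative, (\ref{lat}) is equivalent to $(1,-q)\Delta(a)=0$. This holds if $\Delta=0$. Conversely, if it holds, then $L_m^{-1}\Delta$ has no poles in the closed disc. It is traceless and anti-Hermitian on the circle, and its value at $0$ lies in $\mathfrak b$ by (L2). Lemma \ref{rig} gives $\Delta=0$.
\end{proof}

Differentiating (\ref{ric}), we find that $e_m=\dot f_m-(1,-f_m)U_m(f_m,1)^T$ satisfies $e_{m+1}=b_md_m^{-2}e_m$. Hence $e_m$ is divisible by every power of $\lambda-a$, so it vanishes. The same argument applies to $g_m$. Therefore
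\begin{equation}\label{cons}
\dot\sigma_m=[U_m,\sigma_m],\qquad \partial_t\log d_m=j_{m+1}-j_m,\qquad j_m=(U_m)_{21}f_m+(U_m)_{22}.
\end{equation}

The Taylor coefficients of $\log d_m$ at $\lambda=0$ are thus local conserved densities. The first is $-\frac12\log(r_m/s_m)$. To see that they are independent, take a small field of finite support. Then (L1) gives, on the circle,
$$2\,\mathrm{Re}\sum_m\log d_m=-\Big|\sum_m\frac{(1-|a_m|^2)q_m}{(1-\bar a_m\lambda)B_{m+1}}\Big|^2+O(|q|^4),$$
where $B_0=1$ and $B_{m+1}=b_mB_m$ for all $m\in\mathbb Z$. So the quadratic parts of the conserved quantities are proportional to the successive Fourier coefficients of this squared modulus.

Let $\Omega'$ be another rational function, real on the circle and with poles only at the points $a,1/\bar a$. It defines a flow $\partial_\tau$ with matrices $V',U'$. The first relation in (\ref{cons}) gives
$$\partial_\tau V-\partial_tV'+[V,V']=\partial_\tau U-\partial_tU'+[U,U'].$$
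This matrix vanishes by Lemma \ref{rig}, so all these flows commute.

\subsection{Multisoliton solutions}
Take distinct points $\lambda_1,\dots,\lambda_J$ of the open disc, outside $\mathcal A$. At the site $m$ put
$$c_j=-\alpha_jB_m(\lambda_j)e^{-i\Omega(\lambda_j)t},\qquad S_{jk}=\frac{c_j\lambda_j}{1-\lambda_j\bar\lambda_k},\qquad y=(1+S\bar S)^{-1}c,\qquad w=-S\bar y .$$
The matrix $[(1-\lambda_j\bar\lambda_k)^{-1}]$ is positive. So $S\bar S$ is a product of two nonnegative matrices, and $\det(1+S\bar S)\ge1$. Define
$$\mathcal Y_m(\lambda)=\sum_j\frac{y_j}{\lambda-\lambda_j},\qquad \mathcal W_m(\lambda)=1+\sum_j\frac{w_j}{\lambda-\lambda_j}.$$
We claim that the $J$-soliton solution of (\ref{lat}) is
\begin{equation}\label{sol}
q_m=\frac{\mathcal Y_{m+1}(a_m)}{\mathcal W_{m+1}(a_m)} .
\end{equation}

The linear equations for $y,w$ say that the product
\begin{equation}\label{chi}
\begin{pmatrix}\mathcal W^\dagger&\mathcal Y\\-\mathcal Y^\dagger&\mathcal W\end{pmatrix}\begin{pmatrix}1&-c_j/(\lambda-\lambda_j)\\0&1\end{pmatrix}
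\end{equation}
is regular at $\lambda_j$. Hence the determinant $\mathcal W\mathcal W^\dagger+\mathcal Y\mathcal Y^\dagger$ of the first factor has no poles and is a positive constant. Let $\chi_m$ be the first factor, normalized to determinant one. It is unitary on the circle, and at $\lambda=0$ it is upper triangular with positive diagonal. Put
$$L'_m=\chi_{m+1}\,\mathrm{diag}(b_m,1)\,\chi_m^{-1},\qquad V'_m=\dot\chi_m\chi_m^{-1}-\tfrac i2\Omega\,\chi_m\,\mathrm{diag}(1,-1)\,\chi_m^{-1}.$$
These matrices satisfy the Lax equation identically. By (\ref{chi}) they are regular at $\lambda_j$, because the shift multiplies $c_j$ by $b_m(\lambda_j)$ and $\dot c_j=-i\Omega(\lambda_j)c_j$.

Thus $L'_m$ has the properties (L1)--(L3) with $q_m$ given by (\ref{sol}), and $L'_m=L_m$. The series $\mathcal Y_m/\mathcal W_m$ and $\mathcal Y_m^\dagger/\mathcal W_m^\dagger$ solve (\ref{ric}). Their coefficients are rational in $\alpha_j,\bar\alpha_j$ and regular at $\alpha=0$. By the uniqueness argument given after (\ref{ric}), they equal $f_m$ and $g_m$. So $\sigma_m=\chi_m\mathrm{diag}(1,-1)\chi_m^{-1}$. Since $\dot\chi_m\chi_m^{-1}$ is regular on $\mathcal A$ and its value at $0$ lies in $\mathfrak b$, we get $V'_m=V_m$. This proves (\ref{lat}) as an identity between rational functions of $\alpha_j,\bar\alpha_j$. The numerator and denominator of (\ref{sol}) never vanish together, so $q_m$ is smooth for all $m,t$ as a map to the Riemann sphere.

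For $J=1$ we obtain
\begin{equation}\label{one}
q_m=\frac{E_m}{1+\dfrac{\lambda_1(1-a_m\bar\lambda_1)(\bar\lambda_1-\bar a_m)}{(1-|\lambda_1|^2)^2}|E_m|^2},\qquad E_m=\frac{\alpha_1B_m(\lambda_1)e^{-i\Omega(\lambda_1)t}}{1-\bar a_m\lambda_1}.
\end{equation}

It remains to identify the linear part. Write it as $H_{mk}$ in the variables $\sqrt{1-|a_m|^2}\,q_m$. The first order of (\ref{one}) gives
$$\sum_kH_{mk}\varphi_k=\Omega\varphi_m,\qquad \varphi_m=\frac{\sqrt{1-|a_m|^2}\,B_m}{1-\bar a_m\lambda}.$$
The $\varphi_m$ are the Takenaka-Malmquist functions, which are orthonormal on the circle \cite{ORF}. As $\Omega$ is real there, $H_{mk}$ is Hermitian. Grouping the sites in cells of length $N$, we obtain a system (\ref{sys}). Since $\varphi_{m+N}=z\varphi_m$, its dispersion polynomial vanishes on $\Gamma$. It is monic of degree $N$, so it equals $P$.

The flow with $\Omega'=\Omega^2$ gives (I). Formula (\ref{sol}) with $J=2$, after multiplying numerator and denominator by $\det(1+S\bar S)$, gives (II); the decay follows from (\ref{one}). This proves (b).

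\section{Dispersion curves of positive genus}
We now prove (a). The idea is that a small wave crossing a soliton is multiplied by a meromorphic function on $\Gamma$. The symmetry leaves this function so few zeros and poles that it cannot exist in positive genus.

Fix a finite set $\Sigma=\Sigma^*\subset\Gamma$ outside which $z$ and $\psi$ are finite and nonzero and $\omega$ is a simple eigenvalue. Put
$$\phi(p)=\overline{\psi(p^*)},\qquad u=(\log z,\omega,\nu),\qquad v=d\omega/d\log z .$$
The form $d\log z$ has residues, while $d\omega$ and $d\nu$ are exact. So the three are linearly independent by (I), and $v$ is not constant on any component.

The only map $(z,\omega)\mapsto(cz,\omega+b)$ preserving $\Gamma$ is the identity. Indeed, the constant term in the second highest coefficient of $P_\Gamma$ shows that $b=0$, and then $c=1$ by primitivity. Hence $\Gamma$ has at most one involution of the form
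$$\iota:(z,\omega)\mapsto(c/z,\,b-\omega).$$
If there is none, all terms containing $\iota$ below are omitted.

\subsection{Formal solutions and resonances}
We treat $\bw=(\bq,\bar\bq)$ as a pair of independent fields. Take points $p_j\in\Gamma$, signs $\epsilon_j=\pm1$ and exponentials $X_j\propto(z(p_j)^ne^{-i\omega(p_j)t})^{\epsilon_j}$. We look for a formal solution with linear terms $\psi(p_j)X_j$ in $\bq$ for $\epsilon_j=1$, and $\phi(p_j)X_j$ in $\bar\bq$ for $\epsilon_j=-1$.

By phase invariance we only need monomials $X^\kappa$ of charge $\epsilon=\sum\epsilon_j\kappa_j=\pm1$. They occur in $\bq$ and $\bar\bq$ respectively. Put
$$(\log z_\kappa,\omega_\kappa,\nu_\kappa)=\epsilon\sum_j\epsilon_j\kappa_j\,u(p_j).$$
The coefficients $C_\kappa$ of the nonlinear monomials satisfy
\begin{equation}\label{rec}
(\omega_\kappa-H(z_\kappa))\,C_\kappa=R_\kappa ,
\end{equation}
with $H$ transposed if $\epsilon=-1$. Here $R_\kappa$ is a polynomial in lower coefficients and the $z(p_j)^{\pm1}$. Since $v$ is not constant, we have:
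\begin{itemize}
\item[$(*)$] if two independent points occur with nonzero exponents, then the map to $(z_\kappa,\omega_\kappa)$ has generic rank two, so $P(z_\kappa,\omega_\kappa)\not\equiv0$.
\end{itemize}
Thus the formal solution is unique, and the $C_\kappa$ are rational functions of the $p_j$.

Let the $X_j$ evolve in the time $\tau$ of the symmetry with frequencies $\epsilon_j\nu(p_j)$. As the flows commute, the error in the $\tau$-equation solves the linearized $t$-equation. It has no linear terms, so it vanishes by $(*)$. Hence also
\begin{equation}\label{rec2}
(\nu_\kappa-K(z_\kappa))\,C_\kappa=R'_\kappa ,
\end{equation}
with the same convention and with $R'_\kappa$ of the same form as $R_\kappa$.

We shall use the converse of Abel's theorem, due to Lie and Wirtinger \cite{G,PP}. Suppose that four holomorphic arcs in $\mathbb P^2$ meet a line transversally at distinct points, and carry nonzero holomorphic 1-forms. Suppose that the pull-backs of these forms to the space of nearby lines add up to zero. Then the arcs lie on a quartic, and the forms are restrictions of one rational 1-form on it.

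\begin{lemma}\label{poles}
On $(\Gamma\setminus\Sigma)^l$ the coefficient of $X_1\cdots X_l$ has at most simple poles. They lie on the hypersurfaces $p_i=p_j$ with $\epsilon_i\ne\epsilon_j$, and $p_i=\iota p_j$ with $\epsilon_i=\epsilon_j$, $i\neq j$.
\end{lemma}
\begin{proof}
We use induction on the odd number $l$. The right-hand sides of (\ref{rec}) and (\ref{rec2}) are sums of products of coefficients with disjoint sets of indices. So they have only the stated poles, and for $l=3$ they have none.

Let $D$ be an irreducible hypersurface. If the two matrices in (\ref{rec}), (\ref{rec2}) have no common kernel at its generic point, the pole order along $D$ does not increase. Otherwise call $D$ resonant. The joint eigenvalues of $H(z)$ and $K(z)$ are the values of $(\omega,\nu)$ at the points above $z$. So, locally on a resonant $D$, there is a holomorphic map $p_0$ to some component $\Gamma'$ with
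\begin{equation}\label{res}
\epsilon\sum_{j=1}^l\epsilon_j\,du(p_j)=du(p_0).
\end{equation}

Let $l\ge5$. We may take $p_1,\dots,p_{l-1}$ as local coordinates on $D$. By (\ref{res}), the tangent vectors $u'(p_1),\dots,u'(p_{l-1})$ lie in the span of $u'(p_l)$ and $u'(p_0)$. But three of them are generically independent. So no $D$ is resonant.

Let $l=3$, with $\epsilon_1=\epsilon_2=-\epsilon_3$, and let $D$ be resonant. Suppose first that any two of $p_1,p_2,p_3$ are local coordinates on $D$. Put $\gamma=[u']\in\mathbb P^2$. The curve $\gamma(\Gamma)$ is not a line, and $\gamma$ is not constant on $\Gamma'$. Using each pair of coordinates in (\ref{res}), we see that $p_0$ is not constant and that $\gamma(p_0),\dots,\gamma(p_3)$ are four distinct collinear points. Their line is a general secant of $\gamma(\Gamma)$, so it sweeps an open set of lines.

Near a generic line, the first component of (\ref{res}) is the hypothesis of the converse of Abel's theorem. The resulting quartic contains $\gamma(\Gamma)$. The pull-back of its rational form to $\Gamma$ equals $d\log z$ near $p_1$ and $-d\log z$ near $p_3$. This is impossible on the connected surface $\Gamma$.

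Hence two of the points, $p_i$ and $p_j$, run over a curve while the third is free. The map to $(z_\kappa,\omega_\kappa)$ has rank at most one on $D$, and $v$ is not constant. So the contribution of $p_i,p_j$ to $(\log z_\kappa,\omega_\kappa)$ is constant. This means that $D$ is $p_1=p_3$, $p_2=p_3$ or $p_2=\iota p_1$.

Finally, $P(z_\kappa,\omega_\kappa)$ has a simple zero along these hypersurfaces. Its derivative in $\log z(p_1)$ is a nonzero multiple of $v(p_1)-v(p_2)$ on the first, and of $v(p_1)-v(\iota p_3)$ on the third. The second follows by symmetry. By (\ref{rec}) the poles are at most simple.
\end{proof}

Now take three exponentials $X,Y,Z$, with points $p,p',s$ and signs $+,-,+$. Write the formal solution as
$$\Phi(p,p';X,Y)+Z\,W(p,p',s;X,Y)+O(Z^2).$$
We call $(p,p')$ generic if it avoids a countable union of proper algebraic subsets of $\Gamma\times\Gamma$, which depend only on the system and will be clear from the proofs.

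\begin{lemma}\label{W}
For generic $(p,p')$ the coefficients of $W$ are meromorphic in $s\in\Gamma$, with poles only in $\Sigma\cup\{p',\iota p\}$. The pole at $\iota p$ is at most simple, and $W=\partial_X\Phi$ at $s=p$.
\end{lemma}
\begin{proof}
When several exponentials have the same point and sign, the solution depends only on their sum. So the coefficient of $ZX^jY^k$ is $1/(j!\,k!)$ times a coefficient from Lemma \ref{poles}, with $j$ points equal to $p$ and $k$ points equal to $p'$. This gives the position of the poles and the value at $s=p$. It also bounds the order at $\iota p$ when $j\le1$.

If $j\ge2$, then $k\ge2$. At $s=\iota p$ both $p$ and $p'$ still occur in $(z_\kappa,\omega_\kappa)$, so (\ref{rec}) is invertible there by $(*)$. Its right-hand side is linear in the coefficients of $W$, and the bound follows by induction.
\end{proof}

\subsection{The transmission coefficient}
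A proper algebraic subset of $\Gamma\times\Gamma$ contains $(p,p^*)$ only for $p$ in a set of measure zero. So we can fix $p$ in the open set of (II) such that $(p,p')$ and $(p',p)$ are generic, where $p'=p^*$. In (II) put $p_1=p$, $p_2=s$, $X=X_1$, $Y=\bar X_1$ and $Z=X_2$. The solution is
$$\bw=\bw_0(X,Y)+Z\,\bw_1(s;X,Y)+\cdots,$$
where we omit the terms containing $\bar Z$ or $Z^2$. Since the $\alpha_j$ are arbitrary, the equations hold with $X$ and $Y$ treated as independent variables.

\medskip\noindent
{\bf The first tail.} For all but countably many $s$ in the open set, the determinants in (\ref{rec}) do not vanish. So the Taylor series of $\bw_0$ and $\bw_1$ at the origin are $\Phi$ and $W$.

By (II) there is a polynomial $F_0(XY)$, independent of $s$, such that $F_0^2\bw_1$ is a polynomial in $X,Y$ of bounded degree. Its coefficients are finite linear combinations of those of $W$. Therefore $\bw_1$ extends meromorphically to all $s\in\Gamma$, with no worse poles than in Lemma \ref{W}. Moreover $\bw_1(p)=\partial_X\bw_0$.

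\medskip\noindent
{\bf The second tail.} The soliton decays as $|X|\to\infty$, so $\bw_0$ is a power series in $1/Y$ and $1/X$. These are exponentials with points $p',p$ and signs $+,-$. The linear term of $\bq$ must be $c\,\psi(p')/Y$. Here $c\ne0$, since otherwise (\ref{rec}) would give $\bw_0=0$. By uniqueness,
$$\bw_0=\Phi(p',p;\tilde X,\tilde Y),\qquad \tilde X=c/Y,\quad \tilde Y=\bar c/X .$$

The expansion of $Z\bw_1$ at infinity contains the monomials $Z(\tilde X\tilde Y)^k$ in $\bq$ and $Z\tilde X^{k-1}\tilde Y^{k+1}$ in $\bar\bq$, where the integer $k$ is bounded below. The linearized equation is a recursion in $k$ of the form (\ref{rec}). By $(*)$ it is invertible, for all but countably many $s$, except at the monomial $Z$. So the expansion is determined by the coefficient of $Z$, which has the form $T(s)\psi(s)$:
\begin{equation}\label{T}
\bw_1(s)=T(s)\,W(p',p,s;\tilde X,\tilde Y).
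\end{equation}
Each coefficient of the expansion at infinity is a linear combination of coefficients of $F_0^2\bw_1$. Hence $T$ is meromorphic on $\Gamma$, and (\ref{T}) holds identically in $s$.

\medskip\noindent
{\bf Zeros and poles.} The poles of $T$ lie in $\Sigma\cup\{p',\iota p\}$, and the one at $\iota p$ is at most simple. If $T$ vanished at a point outside $\Sigma\cup\{p,\iota p'\}$, then $\bw_1$ would vanish there identically, by (\ref{T}) and Lemma \ref{W}. But its Taylor series starts with $\psi(s)\ne0$. So the zeros of $T$ lie in $\Sigma\cup\{p,\iota p'\}$.

We claim that $T$ has at least a double zero at $p$. Let $A(p_1,p_2;p_3)$ be the coefficient of $X_1X_2X_3$ with signs $+,+,-$. It is symmetric in $p_1,p_2$. The coefficient with the opposite signs is $A^*(p_1,p_2;p_3)=\overline{A(p_1^*,p_2^*;p_3^*)}$. Then
$$W(p',p,s;\tilde X,\tilde Y)=\Big(\psi(s)+A(s,p';p)\tilde X\tilde Y+\cdots,\ \ \tfrac12A^*(p,p;s)\tilde Y^2+\cdots\Big).$$
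On the other hand $\partial_X=-\bar c^{\,-1}\tilde Y^2\partial_{\tilde Y}$, so
$$\bw_1(p)=\partial_X\bw_0=\Big(O(\tilde X^2\tilde Y^2),\ \ -\bar c^{\,-1}\phi(p)\tilde Y^2+\cdots\Big).$$
Letting $s\to p$ in (\ref{T}), we get
$$T(s)\to0,\qquad T(s)A(s,p';p)\to0,\qquad T(s)A^*(p,p;s)\to-2\bar c^{\,-1}\phi(p)\ne0 .$$
The first and third limits show that $A$ is singular at $(p',p';p')$. By Lemma \ref{poles} and symmetry, $A$ has a pole along $p_1=p_3$. Since $(p,p')$ is generic, $A(s,p';p)$ has a pole at $s=p$. The second limit now proves the claim.

\medskip\noindent
{\bf Abel's theorem.} We have shown that the divisor of $T$ is
\begin{equation}\label{div}
m\,[p]-k\,[\iota p]+m'[p']+k'[\iota p']+D_0,\qquad m\ge2,\quad k\in\{0,1\},
\end{equation}
with $m',k'\in\mathbb Z$ and $D_0$ supported on $\Sigma$. There are countably many choices of $(m,k,m',k',D_0)$.

Suppose that $\Gamma$ has positive genus, and let $\eta\neq0$ be a holomorphic differential. For each choice, consider the class of (\ref{div}) in the Picard group as a function of $(p,p')$. Its differential in $p$, evaluated on $\eta$, is $m\eta-k\,\iota^*\eta$. This is not zero, because $\iota^*$ has eigenvalues $\pm1$ and $m>k$. So (\ref{div}) is principal only on a proper algebraic subset of $\Gamma\times\Gamma$. We could have chosen $(p,p^*)$ outside all these subsets. This contradiction proves (a).

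\medskip\noindent
{\bf Remark:} In a system integrable on every component, a band that touches no other band is a trigonometric polynomial in the wave number. Indeed, such a band is a closed curve in some $\Gamma$ that covers $|z|=1$ once. In genus zero the points with $|z|=1$ form a single circle, so $P_\Gamma$ has degree one in $\omega$.

\section{Conclusions}
We have characterized the branched dispersion relations, with distinct primitive components, that are carried by lattices (\ref{sys}) with a higher symmetry and two-soliton solutions. They are exactly those whose components are rational curves. Each of them is realized by a direct sum of the lattices (\ref{lat}), which extend the AL chains underlying (\ref{BC}) to curves with any number of sheets. Thus any dispersion relation that admits the two weak properties (I) and (II) also admits a lattice with a Lax pair, a full hierarchy and all multisoliton solutions.

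The obstruction does not cover repeated components, as in the discrete Manakov system. Nor does it cover interactions of infinite range, or additional fields that are neutral under the phase symmetry. These cases, and the time discretization of (\ref{lat}), are not treated here.

\end{document}
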